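# A short elementary proof of the normal limit for the projection test with functional covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patilea, Sánchez-Sellero and Saumard test the hypothesis $E(U\mid X)=0$, for a functional covariate $X$, by maximizing a penalized kernel quadratic form over projections of growing dimension. Their main theorem says that the statistic is asymptotically standard normal. We give a short, self-contained proof whose deepest ingredient is Lyapunov's central limit theorem. It uses no truncation, decoupling, chaining or quoted inequality for $U$-processes, and it works under weaker hypotheses. We also give a short proof of their consistency theorem.

## 1. The theorem

Let $(U_i,X_i)$, $1\le i\le n$, be independent copies of $(U,X)\in\mathbb R\times L^2[0,1]$. Identify $\mathbb R^p$ with the span of the first $p$ elements of a fixed orthonormal basis. Let $B$ be a set of unit vectors in $\mathbb R^p$, and let $\gamma_0\in B$. The objects $p,B,\gamma_0$, the bandwidth $h$ and the penalty $\alpha_n$ are deterministic and may depend on $n$. For a kernel $K$, put

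$$K_{ij}(\gamma)=K\Big(\frac{\langle X_i-X_j,\gamma\rangle}{h}\Big),\qquad S(\gamma)=\sum_{i\ne j}U_iU_jK_{ij}(\gamma),\qquad D(\gamma)=2\sum_{i\ne j}U_i^2U_j^2K_{ij}(\gamma)^2 .$$

Write $Z_i=\langle X_i,\gamma_0\rangle$, $\kappa_{ij}=K_{ij}(\gamma_0)$ and $\sigma_i^2=\operatorname{Var}(U_i\mid Z_i)$. We treat both variance estimators of [1]:

$$\widehat D(\gamma)=\min\{D(\gamma),D(\gamma_0)\}\qquad\text{or}\qquad \widehat D(\gamma)=2\sum_{i\ne j}\hat\sigma_i^2\hat\sigma_j^2\kappa_{ij}^2 .$$

For the second we assume, as in [1], that $|\hat\sigma_i^2-\sigma_i^2|\le\eta_n\sigma_i^2$ for all $i$, with $\eta_n\to0$ in probability. (The display in [1] misprints the first index $i$ as $j$.) Define

$$R(\gamma)=\sqrt{\frac n{n-1}}\,\frac{S(\gamma)}{\widehat D(\gamma)^{1/2}},\qquad \hat\gamma=\arg\max_{\gamma\in B}\big[R(\gamma)-\alpha_n\mathbf 1\{\gamma\ne\gamma_0\}\big],\qquad T_n=R(\hat\gamma),$$

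with $0/0=0$ and $x/0=\pm\infty$ according to the sign of $x$. In the notation of [1], $R(\gamma)=nh^{1/2}Q_n(\gamma)/\hat v_n(\gamma)$, so $T_n$ is exactly their statistic.

**Theorem 1.** *Put $q=p\log n$. Assume the following, with $C_0$ independent of $n$.*

- **(A1)** *$E(U\mid X)=0$, $E(U^2\mid X)\le C_0$, and $0<E|U|^m<\infty$ for some $m\ge4$.*
- **(A2)** *For each $\gamma\in B$, $\langle X,\gamma\rangle$ has a density $f_\gamma$ with $\int f_\gamma^2\le C_0$. Moreover $f_{\gamma_0}\le C_0$.*
- **(A3)** *$K$ is even, continuous, integrable and of bounded variation, and $K(0)>0$.*
- **(A4)** *$h\to0$, $q=O(n^{1-2/m}h)$ and $\alpha_n/q\to\infty$.*

*Then $P(\hat\gamma=\gamma_0)\to1$ and $T_n\Rightarrow N(0,1)$. Hence rejecting when $T_n$ exceeds the normal $(1-a)$-quantile gives a test of asymptotic level $a$.*

**This contains the main theorem of [1]** (Theorem 3.3 there), as we now check.

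- Their Assumption D(a,b) requires $m>11$, and that $\operatorname{Var}(U\mid X)$ be bounded above and away from zero. Under the null hypothesis this gives (A1).
- Their Assumption D(c)(i,iii) gives (A2).
- Their kernel is a continuous density of bounded variation with positive Fourier transform $\mathcal FK$. A continuous integrable function with $\mathcal FK\ge0$ has $\mathcal FK$ integrable and satisfies $K(x)=\frac1{2\pi}\int e^{itx}\mathcal FK(t)\,dt$ [16, Ch. I, Cor. 1.26]. So their $K$ is even and $K(0)>0$.
- Their rate conditions include $h\to0$, $nh^2\to\infty$, $p=O(\log^\lambda n)$ and $\alpha_n/(p^{3/2}\log n)\to\infty$. Eventually $n^{1-2/m}h\ge n^{1/2-2/11}$, so (A4) holds.

## 2. Previous work and what is new

**Known proofs.** The proof in [1] rests on several substantial results. The table shows what replaces them here.

| Task | In [1] | Here |
|---|---|---|
| Uniform lower bound for $D$ | Fourier analysis, Hoeffding decomposition, maximal inequalities for empirical and $U$-processes | Pigeonhole principle |
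| Uniform upper bound for $S$ | Truncation, covering numbers, Major's inequality [4] | Jensen's inequality over a finite set of directions |
| Limit law at $\gamma_0$ | Referred to [5, 6], with details omitted | Lyapunov's theorem |

The same authors [2] later obtained the penalty rate $p\log n$ for a different statistic, based on ranks, whose kernel matrix is the same in every direction up to a permutation. They assume eight moments of $U$ and an exponential moment of $\|X\|$, and they use de Jong's theorem [7].

Major's inequality could be replaced by other maximal inequalities for $U$-processes [8, 9, 10], and the local versions give bounds of the type (II) below. That moves the work into the randomization and chaining arguments behind those inequalities. I know of no earlier proof of the theorem that avoids such machinery. I have not been able to consult the related article [3].

**What is new.** The main contribution is a complete elementary proof. The hypotheses are also weaker than in [1]:

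- Any moment of order $m>4$ suffices for their range of $h$ and $p$.
- The penalty need only dominate $p\log n$, rather than $p^{3/2}\log n$.
- The dimension $p$ may grow polynomially.
- The Fourier conditions on $K$ and $f_\gamma$, the $L^{2+\delta}$ condition on $f_\gamma$, and the lower bound on the conditional variance are not needed.

Section 4 proves their consistency theorem without its three alternative regularity conditions. Their extension to estimated residuals is deduced in [1] from these theorems by a separate perturbation argument, which we do not revisit.

**Credit.** The individual devices are known, and each is proved where it is used. Bounding a symmetrized quadratic form by its Frobenius norm is the scheme behind [8, 9, 10]. We also use cell counting as in [11], Gaussian comparison as in proofs of the Hanson–Wright inequality [12], Hoeffding's averaging over permutations [13], and offset symmetrization [14]. Binning followed by a conditional Lyapunov theorem is used in [15], in a different bandwidth regime.

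## 3. Proof of Theorem 1

The letters $c,C$ denote positive constants independent of $n$, and $n$ is large. Suprema and infima are over $\gamma\in B$. Those we integrate involve continuous functions of $\gamma$, so they are measurable. Note that $nh\to\infty$ by (A4), and that $K$ is bounded and square integrable.

Put $s^2=ED(\gamma_0)$. We prove three statements.

- **(I)** $\inf D(\gamma)\ge cn^2h$ with probability tending to one. In particular, $s^2\ge cn^2h$.
- **(II)** $E\sup|S(\gamma)|\le Cq\,n\sqrt h$.
- **(III)** $\widehat D(\gamma_0)/s^2\to1$ in probability, and $S(\gamma_0)/s\Rightarrow N(0,1)$.

They imply the theorem. By (I) and (III), either estimator satisfies $\inf\widehat D\ge cn^2h$ with probability tending to one. Then (II) gives $\sup|R|=O_P(q)=o_P(\alpha_n)$. When $2\sup|R|<\alpha_n$, the unique maximizer is $\gamma_0$, so $T_n=R(\gamma_0)$. Finally, $R(\gamma_0)\Rightarrow N(0,1)$ by (III).

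We use two simple inequalities. For $\gamma\in B$, the density of $\langle X_1-X_2,\gamma\rangle$ at $t$ is $\int f_\gamma(x+t)f_\gamma(x)\,dx\le C_0$, by Cauchy–Schwarz. So for every measurable $\varphi\ge0$,

$$E\,\varphi\big(\langle X_1-X_2,\gamma\rangle/h\big)\le C_0h\int\varphi .\tag{1}$$

Next, let $H_{ij}$ be a symmetric function of observations $i$ and $j$. Disjoint pairs are independent, so

$$\operatorname{Var}\sum_{i\ne j}H_{ij}\le 2n^2\,EH_{12}^2+4n^3\,E[H_{12}H_{13}].\tag{2}$$

### Proof of (I): the pigeonhole principle

Fix $\rho>0$ so small that $K\ge\rho$ on $[-\rho,\rho]$ and $P(|U|\ge\rho,\ \|X\|\le1/\rho)>0$. With probability tending to one, the number $M$ of indices with $|U_i|\ge\rho$ and $\|X_i\|\le1/\rho$ is at least $cn$.

Cut $[-1/\rho,1/\rho]$ into $J\le C/h$ intervals of length at most $\rho h$. For any unit vector $\gamma$, these intervals contain all $M$ corresponding projections $\langle X_i,\gamma\rangle$. Say $M_k$ of them lie in the $k$th interval. Keeping only pairs in a common interval, we get

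$$D(\gamma)\ge2\rho^6\sum_kM_k(M_k-1)\ge2\rho^6M\Big(\frac MJ-1\Big)\ge cn^2h,$$

because $nh\to\infty$. ∎

### Proof of (II): Jensen's inequality

**Step 1: finitely many directions suffice.** *For any values of $X_1,\dots,X_n$, there is a set $\Gamma\subset B$ with $|\Gamma|\le n^{Cp}$ such that each $\gamma\in B$ has a $\gamma'\in\Gamma$ with $|K_{ij}(\gamma)-K_{ij}(\gamma')|\le n^{-2}$ for all $i,j$.*

Since $K$ is continuous and of bounded variation, some $O(n^2)$ points $t_k$ cut the line into intervals on which $K$ varies by at most $n^{-2}$. Group the vectors $\gamma\in\mathbb R^p$ into convex cells according to the signs ($-$, $0$ or $+$) of the $L=O(n^4)$ affine functions $\langle X_i-X_j,\gamma\rangle-ht_k$. Form $\Gamma$ by picking one point of $B$ in each cell that meets $B$.

Let $\nu(L,p)$ be the largest possible number of cells. A new nonconstant function splits only the cells that meet its zero hyperplane, each into at most three parts. Hence $\nu(L,p)\le\nu(L-1,p)+2\nu(L-1,p-1)$. Since $\nu(0,p)=\nu(L,0)=1$, induction gives $\nu(L,p)\le(2L+1)^p$, which proves the claim.

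We use $\Gamma$ only with the sample held fixed, through the following consequence of Jensen's inequality. If $Ee^{\zeta_\gamma/b}\le3$ for all $\gamma\in\Gamma$, then

$$E\max_{\gamma\in\Gamma}\zeta_\gamma\le b\log\sum_{\gamma\in\Gamma}Ee^{\zeta_\gamma/b}\le Cbq.\tag{3}$$

(In both applications, $b=0$ forces every $\zeta_\gamma$ to vanish, so the bound holds then too.)

**Step 2: comparison with a Gaussian form.** Enlarge the sample to i.i.d. triples $(X_i,U_i,U_i')$, where $U_i'$ is a conditionally independent copy of $U_i$ given $X_i$. Put $V_i=U_i-U_i'$. Let $g$ be an independent standard Gaussian vector in $\mathbb R^n$. Let $A(\gamma)$ be the symmetric matrix with zero diagonal and off-diagonal entries $V_iV_jK_{ij}(\gamma)$, and put

$$F^2=\sup_\gamma\sum_{i\ne j}V_i^2V_j^2K_{ij}(\gamma)^2 .$$

Given the original sample, the variables $|g_i|V_i$ are independent with means $\sqrt{2/\pi}\,U_i$. So $\frac2\pi S(\gamma)$ is the conditional mean of $\sum_{i\ne j}|g_i|V_i\,|g_j|V_j\,K_{ij}(\gamma)$. Since $V_i$ is symmetric given $X_i$, the pairs $(X_i,|g_i|V_i)$ and $(X_i,g_iV_i)$ have the same law. Jensen's inequality therefore gives

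$$E\sup|S(\gamma)|\le\frac\pi2\,E\sup|g^\top A(\gamma)g| .$$

Fix the enlarged sample. The eigenvalues $\lambda_k$ of $A(\gamma)/(4F)$ satisfy $\sum\lambda_k=0$ and $\sum\lambda_k^2\le1/16$. Diagonalize, and use $-\log(1-x)\le x+x^2$ for $|x|\le1/2$:

$$E_g\exp\Big(\pm\frac{g^\top A(\gamma)g}{4F}\Big)=\prod_k(1\mp2\lambda_k)^{-1/2}\le\exp\Big(2\sum_k\lambda_k^2\Big)\le e^{1/8}<\frac32 .$$

Thus (3) applies to $|g^\top A(\gamma)g|$ with $b=4F$. Replacing $B$ by $\Gamma$ costs at most $n^{-2}\sum_{i\ne j}|g_ig_jV_iV_j|$, which has bounded mean. Hence

$$E\sup|S(\gamma)|\le Cq\,EF+C.$$

It remains to show that $EF^2\le Cn^2h$.

**Step 3: the bound on $F$.** For $k\le N=\lfloor n/2\rfloor$, put

$$W_k=V_{2k-1}^2V_{2k}^2,\qquad Y_k(\gamma)=W_k\,K_{2k-1,2k}(\gamma)^2 .$$

The processes $Y_k$ are i.i.d. and nonnegative. By (1) and $E(V_i^2\mid X_i)\le2C_0$, we have $EY_k(\gamma)\le Ch$. Averaging $N^{-1}\sum_kY_k(\gamma)$ over all permutations of the sample gives $\frac1{n(n-1)}\sum_{i\ne j}V_i^2V_j^2K_{ij}(\gamma)^2$. Therefore

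$$EF^2\le2n\,E\sup\sum_kY_k .$$

Let $Y_k'$ be independent copies of the $Y_k$, and let $\epsilon_k$ be independent uniform signs. Write $Y_k-3Y_k'=2(Y_k-Y_k')-(Y_k+Y_k')$. Swapping $Y_k$ with $Y_k'$ when $\epsilon_k=-1$ preserves the joint law, and turns this expression into $(2\epsilon_k-1)Y_k+(-2\epsilon_k-1)Y_k'$. So, by Jensen's inequality,

$$E\sup\sum_kY_k\le Cnh+E\sup\sum_k(Y_k-3Y_k')\le Cnh+2E\sup\sum_k(2\epsilon_k-1)Y_k .$$

Fix the enlarged sample and let $b=2\|K\|_\infty^2\max_kW_k$. For $y=Y_k(\gamma)/b\in[0,\frac12]$,

$$E_\epsilon\, e^{(2\epsilon_k-1)y}=e^{-y}\cosh 2y\le e^{2y^2-y}\le1 .$$

By independence of the signs, (3) applies to $\sum_k(2\epsilon_k-1)Y_k(\gamma)$. Replacing $B$ by $\Gamma$ costs at most $Cn^{-2}\sum_kW_k$, which has bounded mean. Also,

$$E\max_kW_k\le\big(N\,EW_1^{m/2}\big)^{2/m}\le Cn^{2/m},$$

since $EW_1^{m/2}=(E|V_1|^m)^2$. Altogether, by (A4),

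$$EF^2\le Cn\,(nh+qn^{2/m})\le Cn^2h .\qquad∎$$

### Proof of (III): Lyapunov's theorem

**The variance estimators.** Take either $\xi_i=U_i^2$ for all $i$, or $\xi_i=\sigma_i^2$ for all $i$. Put $D_\xi=2\sum_{i\ne j}\xi_i\xi_j\kappa_{ij}^2$. In both cases $E(\xi_i\mid Z_i)=\sigma_i^2\le C_0$, $E\xi_i^2\le EU^4$ and $ED_\xi=s^2$.

Since $f_{\gamma_0}\le C_0$, we have $E(\xi_2\kappa_{12}^2\mid U_1,X_1)\le Ch$. By (2) and (I),

$$\operatorname{Var}D_\xi\le C(n^2+n^3h^2)=o(s^4).$$

So $D_\xi/s^2\to1$ in probability. At $\gamma_0$, the first estimator equals $D_{U^2}$ and the second equals $(1+o_P(1))D_{\sigma^2}$. This proves the first half of (III).

**Cutting into blocks.** Let $\ell=h^{3/4}$. The grid $t+\ell\mathbb Z$, with $t$ uniform on $[0,\ell]$, separates two points at distance $d$ with probability $\min(1,d/\ell)$. By (1), some deterministic shift $t$ therefore satisfies

$$E\big[\kappa_{12}^2\,\mathbf 1\{Z_1,Z_2\text{ are separated}\}\big]\le C_0h\int K(u)^2\min(1,h^{1/4}|u|)\,du=o(h),\tag{4}$$

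where the last step is dominated convergence. For each half-open interval $I$ of this grid, put

$$S_I=\sum_{i\ne j}U_iU_j\kappa_{ij}\mathbf 1\{Z_i,Z_j\in I\},\qquad S'=\sum_IS_I,\qquad S''=S(\gamma_0)-S'.$$

Given $\mathbf Z=(Z_1,\dots,Z_n)$, the $U_i$ are independent and centered. So are the $S_I$, since they involve disjoint sets of indices, and at most $n$ of them are nonzero. The products $U_iU_j$, $i<j$, are conditionally orthogonal. Hence $E(S''^2)=o(n^2h)=o(s^2)$ by (4), and

$$\frac1{s^2}\sum_IE(S_I^2\mid\mathbf Z)=\frac{D_{\sigma^2}-E(S''^2\mid\mathbf Z)}{s^2}\to1\quad\text{in probability.}\tag{5}$$

**Fourth moments.** Put $\mu_d=\mu_d(I)=E\big[|U_1|^d\mathbf 1\{Z_1\in I\}\big]$ and expand $S_I^4$. No index occurs more than four times in a term, and a term in which some index occurs only once has mean zero. The remaining patterns of multiplicities are $(2,2,2,2)$, $(2,2,4)$, $(2,3,3)$ and $(4,4)$. Since $K$ is bounded and $\mu_3^2\le\mu_2\mu_4$,

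$$ES_I^4\le C\big(n^4\mu_2^4+n^3\mu_2^2\mu_4+n^2\mu_4^2\big)\le C\big(n^4\mu_2^4+n^2\mu_4^2\big).$$

Now $\mu_2(I)\le C_0^2\ell$, $\sum_I\mu_2(I)=EU^2$ and $\sum_I\mu_4(I)=EU^4$. Therefore

$$\frac1{s^4}\sum_IES_I^4\le C\,\frac{n^4\ell^3+n^2}{n^4h^2}=C\big(h^{1/4}+(nh)^{-2}\big)\to0 .\tag{6}$$

**Conclusion.** Lyapunov's theorem says that row sums of independent centered variables converge in law to $N(0,1)$ if the sum of the variances tends to $1$ and the sum of the fourth moments tends to $0$.

By (5) and (6), every subsequence has a further subsequence along which the conditional moments of the $S_I/s$ given $\mathbf Z$ satisfy both conditions almost surely. Along it, $P(S'/s\le x\mid\mathbf Z)$ tends almost surely to the standard normal distribution function at $x$. Bounded convergence gives $S'/s\Rightarrow N(0,1)$. Since $S''/s\to0$ in $L^2$, this proves (III), and with it Theorem 1. ∎

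## 4. Consistency

The next result contains Theorem 3.4 of [1]. As there, the alternatives may be fixed or may approach the null, and the maximizer $\hat\gamma$ is taken to exist.

**Theorem 2.** *Let $U=U^0+r_n\delta(X)$, where $U^0$ satisfies (A1), $E\delta(X)^4<\infty$ and $r_n$ is bounded. Assume (A2)–(A4) and $\mathcal FK>0$. Suppose that a fixed $\tilde\gamma$ lies in $B$ for all large $n$, and that $E(\delta(X)\mid\langle X,\tilde\gamma\rangle)$ is not almost surely zero. If $r_n^2n\sqrt h/\alpha_n\to\infty$, then $T_n\to\infty$ in probability.*

*Proof.* On $L^2(P_X)$, define the self-adjoint operator

$$\mathcal K\phi(x)=E\big[\phi(X)K(\langle x-X,\tilde\gamma\rangle/h)\big].$$

Its norm is at most $(EK_{12}(\tilde\gamma)^2)^{1/2}\le C\sqrt h$, by Cauchy–Schwarz and (1). Fourier inversion gives

$$(\phi,\mathcal K\phi)=\frac h{2\pi}\int\big|E[\phi(X)e^{it\langle X,\tilde\gamma\rangle}]\big|^2\,\mathcal FK(ht)\,dt\ge0 .$$

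Put $\theta=(\delta,\mathcal K\delta)$. The function $t\mapsto E[\delta(X)e^{it\langle X,\tilde\gamma\rangle}]$ is continuous, and it is not identically zero, by uniqueness of Fourier transforms. Fatou's lemma gives $\theta\ge ch$.

Since $\mathcal K$ is positive, $\|\mathcal K\delta\|_2^2\le\|\mathcal K\|\theta\le C\sqrt h\,\theta$. Cauchy–Schwarz in the inversion integral also gives $|\mathcal K\delta(x)|^2\le K(0)\theta$ for all $x$.

Let $H_{ij}=U_iU_jK_{ij}(\tilde\gamma)$, so that $EH_{12}=r_n^2\theta$. Using $E(U^2\mid X)\le C_0+r_n^2\delta(X)^2$ and $2xy\le x^2+y^2$, we get

$$EH_{12}^2\le E\big[(C_0+r_n^2\delta(X_1)^2)^2K_{12}(\tilde\gamma)^2\big]\le C(h+r_n^4),$$

$$E[H_{12}H_{13}]=r_n^2\,E\big[U^2(\mathcal K\delta)(X)^2\big]\le Cr_n^2\theta\,(\sqrt h+r_n^2).$$

By (2), $\operatorname{Var}S(\tilde\gamma)/(ES(\tilde\gamma))^2\le C(\varepsilon_n^2+\varepsilon_n)$, where

$$\varepsilon_n=\frac{\sqrt h+r_n^2}{nr_n^2\theta}\le\frac C{r_n^2n\sqrt h}+\frac C{nh}\to0 .$$

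So $S(\tilde\gamma)\ge cr_n^2n^2h$ with probability tending to one.

For both choices $\xi_i=U_i^2$ and $\xi_i=\sigma_i^2$, the bound on $f_{\gamma_0}$ gives $ED_\xi\le2n^2E[\xi_1^2\kappa_{12}^2]\le Cn^2h$. Hence $\widehat D(\tilde\gamma)=O_P(n^2h)$, and $R(\tilde\gamma)/\alpha_n\to\infty$ in probability. The definition of $\hat\gamma$ gives $T_n\ge R(\tilde\gamma)-\alpha_n$, which completes the proof. ∎
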